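\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title{A short proof of Schur's conjecture\\ in $\R^d$ and on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Kupavskii and A. Polyanskii proved Schur's conjecture: a diameter graph on $n$ vertices in $\R^d$, or on a sphere $S^d_r$ of radius $r>1/\sqrt2$, has at most $n$ cliques of size $d$. We give a short proof that uses only elementary linear algebra and treats both cases at once. The bilinear form that represents $1-\|x-y\|^2$ turns cliques into orthonormal systems. From this we deduce that, for any $d$-cliques $K$ and $L$, the hyperplane through $L$ strictly separates every two vertices of $K\setminus L$, and then that the incidence vectors of the $d$-cliques are linearly independent.
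\end{abstract}

\noindent\textbf{Keywords:} Schur's conjecture, diameter graph, Lorentzian form.

\section{Introduction}

How often can a given distance occur among $n$ points? This question goes back to P. Erd\H os \cite{Erd1}, and for the largest distance it is naturally stated in terms of graphs. A \emph{diameter graph} in $\R^d$ has as its vertex set a finite set $V\subset\R^d$ of diameter 1, two vertices being adjacent when their distance equals 1. Diameter graphs on the sphere $S^d_r\subset\R^{d+1}$ of radius $r$ are defined in the same way, using the Euclidean distance. Much of the interest in these graphs comes from Borsuk's partition problem; see the survey \cite{Kal}.

H. Hopf and E. Pannwitz \cite{HP} showed that $n$ points in the plane span at most $n$ diameters. In $\R^3$ the bound is $2n-2$, as conjectured by A. V\'azsonyi and proved by B. Gr\"unbaum, A. Heppes and S. Straszewicz, while for $d\ge4$ the maximum is quadratic in $n$ \cite{Erd2}. Z. Schur predicted that the planar bound survives in every dimension if one counts cliques of size $d$ (\emph{$d$-cliques}) instead of edges. Throughout the paper $d\ge2$.

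\begin{conj}[Schur et al., \cite{Sch}]\label{conjE}
For $n\ge d+1$, the largest number of $d$-cliques in a diameter graph on $n$ vertices in $\R^d$ is $n$.
\end{conj}

The case $d=3$ was settled in \cite{Sch}, and the case $d=4$ in \cite{Kup,BKP}. For general $d$, F. Mori\'c and J. Pach \cite{MP} proved the upper bound for graphs in which every two $d$-cliques have at least $d-2$ common vertices, and asked whether all diameter graphs have this property. V. Bulankina, A. Kupavskii and A. Polyanskii \cite{BKP} carried this conditional result over to spheres, where the conjecture takes the following form.

\begin{conj}[Spherical version, see \cite{KP}]\label{conjS}
If $r>1/\sqrt2$, then the number of $d$-cliques in a diameter graph on $S^d_r$ does not exceed the number of its vertices.
\end{conj}

A. Kupavskii and A. Polyanskii \cite{KP} answered the question of Mori\'c and Pach affirmatively, in the space and on the sphere, and thereby proved both conjectures. Their proof is an induction on the dimension that starts from three-dimensional theorems of V. Dol'nikov \cite{Dol} and A. Kupavskii \cite{Kup}. The induction step uses the face structure of Reuleaux simplices and a continuous rotation of one of the cliques, and it is then adapted to spherical geometry. The final count is taken from \cite{MP,BKP}.

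Section \ref{sec2} states what we prove and relates the argument to earlier work. Section \ref{sec3} sets up the linear algebra, and Section \ref{sec4} contains the proof.

\section{New results and discussion}\label{sec2}

Our purpose is to give a short, self-contained proof of the main theorem of \cite{KP}.

\begin{thm}[A. Kupavskii and A. Polyanskii, \cite{KP}]\label{main}
Conjectures \ref{conjE} and \ref{conjS} are true.
\end{thm}

The lower bound in Conjecture \ref{conjE} is a known construction, recalled at the end of Section \ref{sec3}. Both upper bounds follow at once from the stronger statement below. By $\chi_K\in\{0,1\}^V$ we denote the incidence vector of a set $K\subset V$.

\begin{thm}\label{indep}
Consider a diameter graph with vertex set $V$\\
1. in the space $\R^d$, or\\
2. on the sphere $S^d_r$ with $r>1/\sqrt2$.\\
Then the vectors $\chi_K$, where $K$ runs over the $d$-cliques, are linearly independent in $\R^V$.
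\end{thm}

On the way we also recover the fact that two $d$-cliques share at least $d-2$ vertices (Theorem \ref{sep}). The proof involves no induction and no deformation, and it uses none of the results quoted in the introduction. The space and the sphere differ only in the formulas that open Section \ref{sec3}.

Several ingredients have precedents. The lifting in Section \ref{sec3} is the classical representation of spheres by vectors of a Lorentzian space (see, e.g., \cite{Cec}). The rank, the signature and the signs of the entries of the matrix $(1-\|x-y\|^2)$ were used by A. Polyanskii \cite{Pol} to bound the size of almost-equidistant sets of diameter 1. H. Maehara \cite{Mae} applied linear algebra to a closely related problem on two simplices in $\R^d$; as explained in \cite{KP}, his result gives neither the strict inequality needed for Schur's conjecture nor the spherical case.

The idea of locating the vertices of one clique with respect to the hyperplane and the circumscribed ball of the other is taken from \cite{KP}. Parts 2 and 3 of Lemma \ref{basic} are algebraic counterparts of the circumscribed ball argument and of the key lemma of that paper; part 2 is also a standard negative-type inequality \cite{DM}. For cliques that differ in exactly two vertices, Theorem \ref{sep} is a form of the familiar fact that two diameters cross (cf.\ \cite{MP}). Finally, counting sets through the independence of their incidence vectors goes back to R. Bose's proof of Fisher's inequality \cite{Bose}.

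Two steps appear to be new. We project a vertex of each clique onto the orthogonal complement of the other clique and compare the two projections; this replaces the rotation and the induction of \cite{KP}. We also find, for a suitable clique, a half-space that contains exactly one vertex of every other clique; this replaces the counting theorems of \cite{MP,BKP}.

\section{Preliminaries}\label{sec3}

Fix a diameter graph with vertex set $V$ as in Theorem \ref{indep}. We define a symmetric bilinear form on $\R^{d+2}$, a vector $e\in\R^{d+2}$, and a lift $\hat x\in\R^{d+2}$ of each point $x$. In the Euclidean case we put
$$\ip{(p,\alpha,\beta)}{(p',\alpha',\beta')}=2p\cdot p'+\alpha\beta'+\beta\alpha',$$
$$\hat x=(x,1,\tfrac12-\|x\|^2),\qquad e=(0,0,1).$$
In the spherical case we center the sphere at the origin, write $\kappa=2r^2-1>0$, and put
$$\ip{(p,\alpha)}{(p',\alpha')}=2p\cdot p'-\kappa\alpha\alpha',\qquad \hat x=(x,1),\qquad e=(0,-1/\kappa).$$
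In both cases the form has signature $(d+1,1)$, and
$$\ip{\hat x}{\hat y}=1-\|x-y\|^2,\qquad \ip{\hat x}{e}=1,\qquad \ip ee\le0.$$
From now on we identify $x$ with $\hat x$. Thus $\ip xx=1$ for every vertex $x$, and \emph{distinct vertices $x,y$ satisfy $0\le\ip xy<1$, with $\ip xy=0$ exactly when they are adjacent}.

A nonzero vector $u$ is called \emph{causal} if $\ip uu\le0$. For instance, $e$ is causal. We need two standard facts about such vectors.

\begin{lem}\label{lor}
1. If $u$ is causal and $\ip uw=0$, then $\ip ww\ge0$, with equality only if $w$ is a multiple of $u$.\\
2. If $u,v$ are causal, $\ip ue<0$ and $\ip ve<0$, then $\ip uv\le0$.
\end{lem}

\begin{proof}
1. Suppose that $\ip ww\le0$. Then the form is nonpositive on the span of $u$ and $w$. Since it is positive definite on a subspace of codimension 1, this span is a line. Hence $w=\lambda u$ and $\ip ww=\lambda\ip uw=0$.

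2. Multiply $v$ by a positive number so that $\ip{u-v}{e}=0$. By part 1 we have $0\le\ip{u-v}{u-v}\le-2\ip uv$.
\end{proof}

Let $L$ be a $d$-clique. It is an orthonormal system, so its orthogonal complement $L^\perp$ is a plane of signature $(1,1)$. The orthogonal projection of a vector $x$ onto $L^\perp$ is
$$x_L=x-\sum_{b\in L}\ip xb\,b.$$
We have $\ip{e_L}{e_L}=\ip ee-d<0$. Hence $L^\perp$ has an orthogonal basis $f$, $ce_L$, where $c>0$, $\ip ff=1$ and $\ip{ce_L}{ce_L}=-1$. For a point $x$ of the space or the sphere put
\begin{equation}\label{ht}
h(x)=\ip xf,\qquad t(x)=\ip{x}{ce_L}=c\ip{x_L}{e}=c\Big(1-\sum_{b\in L}\ip xb\Big).
\end{equation}
Computing $\ip{x_L}{y_L}$ from the definition and in this basis, we get the identity on which the whole proof rests:
\begin{equation}\label{id}
\ip{x_L}{y}=\ip{x_L}{y_L}=\ip xy-\sum_{b\in L}\ip xb\ip yb=h(x)h(y)-t(x)t(y).
\end{equation}

Both $h$ and $t$ vanish on $L$, and both have a geometric meaning. Since $\ip fe=0$, the vector $f$ has the form $(p,0,\beta)$ in the Euclidean case and $(p,0)$ in the spherical case, with $p\ne0$. So $h(x)$ equals $2p\cdot x+\beta$ or $2p\cdot x$, respectively. Thus $\{h=0\}$ is the hyperplane (on the sphere, the great hypersphere) $\pi_L$ through $L$. We call the open sets $\{h>0\}$ and $\{h<0\}$ its \emph{sides}. Although we do not use this, $t$ is negative precisely in the interior of the smallest ball containing $L$, which explains the following names.

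\begin{dfn}
A vertex $x\in V\setminus L$ is \emph{outer} (for $L$) if $t(x)\ge0$. It is \emph{deep} (for $L$) if $\ip{x_L}{x_L}\le0$, that is, if $|h(x)|\le|t(x)|$.
\end{dfn}

\begin{lem}\label{basic}
Let $K,L$ be distinct $d$-cliques, and let $x,y\in V\setminus L$. With respect to $L$ the following hold.\\
1. If $x$ is deep, then $t(x)<0$, and so $x_L$ is causal and $\ip{x_L}{e}<0$. In particular, an outer vertex is not deep, and therefore does not lie on $\pi_L$.\\
2. We have $\sum_{a\in K\setminus L}t(a)\ge0$. In particular, $K\setminus L$ contains an outer vertex.\\
3. If $x,y$ are adjacent and $h(x)h(y)\ge0$, then one of them is deep, and $t(x)+t(y)<0$.\\
4. If $x,y$ are outer and $h(x)h(y)<0$, then some vertex of $L$ is adjacent to neither of them.
\end{lem}

\begin{proof}
1. By (\ref{id}) we have $\sum_{b\in L}\ip xb^2\ge1$. All the numbers $\ip xb$ lie in $[0,1)$, so $\sum_{b\in L}\ip xb>1$. Now use (\ref{ht}).

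2. The vector $w=\sum_{a\in K}a-\sum_{b\in L}b$ is orthogonal to $e$. By Lemma \ref{lor}(1),
$$0\le\ip ww=2d-2\sum_{a\in K}\sum_{b\in L}\ip ab=\frac2c\sum_{a\in K}t(a)=\frac2c\sum_{a\in K\setminus L}t(a).$$

3. Since $\ip xy=0$, identity (\ref{id}) gives $0\le h(x)h(y)\le t(x)t(y)$. Hence $|h|>|t|$ cannot hold at both vertices, and one of them, say $x$, is deep. Then $t(x)<0$ by part 1, and consequently $t(y)\le0$.

4. The right-hand side of (\ref{id}) is negative, while $\ip xy\ge0$. Hence $\ip xb\ip yb>0$ for some $b\in L$.
\end{proof}

We end this section with the construction from \cite{Sch} that gives the lower bound in Conjecture \ref{conjE}. Let $v_1,\ldots,v_{d+1}$ be the vertices of a regular unit simplex in $\R^d$. The points at distance 1 from each of $v_1,\ldots,v_{d-1}$ form a circle through $v_d$ and $v_{d+1}$. Add $n-d-1$ interior points of the shorter arc $v_dv_{d+1}$ of this circle. The diameter is still 1. The simplex contains $d+1$ cliques of size $d$, and each new point forms one more with $v_1,\ldots,v_{d-1}$, which gives $n$ cliques.

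\section{Proof}\label{sec4}

\subsection{Reduction to a separation theorem}

We derive Theorem \ref{indep}, and with it Theorem \ref{main}, from the following statement.

\begin{thm}\label{sep}
Let $K,L$ be $d$-cliques of a diameter graph in $\R^d$ or on $S^d_r$, $r>1/\sqrt2$. Then any two distinct vertices of $K\setminus L$ lie on opposite sides of $\pi_L$. In particular, $|K\setminus L|\le2$.
\end{thm}

Its proof is given in the next subsection. We use it through one lemma.

\begin{lem}\label{side}
Suppose that each vertex of a $d$-clique $L$ belongs to some other $d$-clique. Then one of the two sides of $\pi_L$ contains exactly one vertex of every $d$-clique $K\ne L$.
\end{lem}

\begin{proof}
If $|K\setminus L|\ge2$, then by Theorem \ref{sep} each side contains exactly one vertex of $K$. If $K\setminus L=\{x\}$, then $x$ is outer and lies on one of the sides, by Lemma \ref{basic}(1,2). So it suffices to show that all vertices $x$ arising in this way lie on the same side.

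Suppose that two of them, $x$ and $y$, lie on opposite sides. Each has at most one non-neighbor in $L$. By Lemma \ref{basic}(4), there is a vertex $a\in L$ that is the only non-neighbor in $L$ both of $x$ and of $y$. Take a $d$-clique $K'\ne L$ containing $a$, and an outer vertex $z\in K'\setminus L$. As $z\notin\pi_L$, Lemma \ref{basic}(4) applies either to $z,x$ or to $z,y$. In both cases it shows that $z$ is not adjacent to $a$. This is impossible, since $z$ and $a$ are distinct vertices of $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Suppose that $\sum_K\lambda_K\chi_K=0$ and $\lambda_L\ne0$ for some $d$-clique $L$. Then each vertex of $L$ belongs to another $d$-clique. Let $H$ be the side of $\pi_L$ given by Lemma \ref{side}; it contains no vertex of $L$. Summing the coordinates of $\sum_K\lambda_K\chi_K$ first over $V$ and then over $V\cap H$, we get
$$d\sum_K\lambda_K=0\qquad\text{and}\qquad\sum_{K\ne L}\lambda_K=0.$$
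Hence $\lambda_L=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{sep}}

Assuming that the theorem fails, we first show that each of the two cliques has a vertex that is deep for the other, and then compare the projections of these two vertices. The functions $h$ and $t$ refer to $L$ throughout.

\medskip
\textbf{(i)} Suppose that $h(x)h(y)\ge0$ for distinct $x,y\in K\setminus L$. By Lemma \ref{basic}(3), one of them, say $x$, is deep for $L$, and $t(x)+t(y)<0$. By Lemma \ref{basic}(2), the set $K\setminus L$ must contain a third vertex. Thus $|L\setminus K|=|K\setminus L|\ge3$, and some two vertices of $L\setminus K$ do not lie on opposite sides of $\pi_K$. Lemma \ref{basic}(3), with the roles of $K$ and $L$ exchanged, gives a vertex $b\in L\setminus K$ that is deep for $K$.

\medskip
\textbf{(ii)} Put $u=x_L$ and $v=b_K$. By Lemma \ref{basic}(1), these vectors satisfy the assumptions of Lemma \ref{lor}(2), so $\ip uv\le0$. On the other hand, $\ip ua\le0$ for every $a\in K$. Indeed, this follows from (\ref{id}), for $a=x$ because $x$ is deep, and for $a\ne x$ because $\ip xa=0$. Since also $\ip ub=0$, we have
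$$\ip uv=-\sum_{a\in K}\ip ba\ip ua\ge0.$$
Therefore $\ip uv=0$. By Lemma \ref{lor}(1), $u$ is a multiple of $v$, and so it is orthogonal to $K$. In view of (\ref{id}), this means that
$$h(x)h(a)=t(x)t(a)\qquad\text{for all }a\in K.$$
Taking $a=x$, we get $|h(x)|=|t(x)|$, which is nonzero by Lemma \ref{basic}(1). Hence $|h(a)|=|t(a)|$ for all $a\in K$, and every vertex of $K\setminus L$ is deep for $L$. But by Lemma \ref{basic}(1,2) this set contains an outer vertex, which is not deep. This contradiction completes the proof. \qed

\end{document}
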